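# VERY EXOTIC SPHERES WITH FREE CIRCLE ACTIONS EXIST IN MOST ODD DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homotopy sphere is very exotic if it bounds no parallelizable manifold. Bauer–Quigley and Basu–Biswas found smooth free $S^1$- and $S^3$-actions on very exotic spheres along a few progressions of dimensions modulo 72 and 96. In this paper, we show that for almost every odd $d\not\equiv 3 \bmod 8$, at least $d^c$ very exotic $d$-spheres admit smooth free $S^1$-actions, where $c>0$ is a constant. For almost every $d\equiv 7\bmod 8$, the same holds for $S^3$. We also obtain $p$-primary examples in a set of dimensions of positive density for every prime $p$. The main tool is a quantitative periodicity theorem, which gives $v_2$-self-maps of $\mathbb S/(p,v_1^j)$ whose period is linear in $j$.

## 1. Introduction

A homotopy $d$-sphere has a Kervaire–Milnor invariant in $\operatorname{coker}J_d$, the cokernel of the stable $J$-homomorphism [KM63]. When this invariant is nonzero, the sphere bounds no parallelizable manifold, so it is *very exotic*. Some very exotic spheres admit no smooth free circle action [Lee68], which leads to the following question.

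**Question 1.1.** In which dimensions are there very exotic spheres with smooth free $S^1$- or $S^3$-actions, and how many are there?

The dimension must be odd for $S^1$, and congruent to 3 modulo 4 for $S^3$. We know of the following positive results.

1. Bredon [Bre67], Brumfiel [Bru69, Bru71] and Basu–Kasilingam [BK22] gave finitely many examples at each prime.
2. Bauer and Quigley [BQ26, Thm. A] used topological modular forms to find free $S^1$-actions in dimensions $15+96k$ and $13+72k$. They found free $S^3$-actions in dimension $35+96k$, in one of $11+96k$ and $15+96k$, and in one of $55+96k$ and $59+96k$.
3. Basu and Biswas [BB26, Thm. C] added the dimensions $23+72k$ and $43+72k$, for both groups.

These infinite families are 2- or 3-primary and provide a bounded number of invariants in each dimension. They occupy at most one sixth of the odd dimensions. Those for $S^3$ occupy less than one quarter of the dimensions congruent to 3 modulo 4.

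We raise these proportions to three quarters and one half, with polynomially many spheres in each dimension. Throughout, *almost all* means all outside a set of natural density zero.

**Theorem A.** For each prime $p$ there is a constant $c_p>0$ with the following property.

1. Let $p$ be odd. For almost all $d\equiv -3 \bmod (2p-2)$, the group $\operatorname{coker}J_d$ contains a subgroup $(\mathbb Z/p)^R$ with $R\ge c_p\log d$, each element of which is the invariant of a homotopy sphere with a smooth free $S^1$-action.
2. Let $p=2$. For almost all $d\equiv 7\bmod 8$, the group $\operatorname{coker}J_d$ contains a subgroup $(\mathbb Z/2)^R$ with $R\ge c_2\log d$, each element of which is the invariant of a homotopy sphere with a smooth free $S^3$-action.

The case $p=3$ covers almost all $d\equiv 1\bmod 4$, and a free $S^3$-action restricts to a free $S^1$-action. This gives the following.

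**Corollary 1.2.** There is $c>0$ such that, for almost all odd $d\not\equiv3\bmod 8$, at least $d^c$ pairwise non-diffeomorphic very exotic $d$-spheres admit smooth free $S^1$-actions.

The first step of the proof, in Section 2, is a reduction to stable homotopy theory. As in [BQ26], we use Brumfiel's passage from free actions to the stable cohomotopy of projective spaces. A counting argument in $K$-theory then reduces the problem to constructing maps from the Moore spectrum to spheres.

The second step is constructing enough such maps. Let $V_j=\mathbb S/(p,v_1^j)$ be the cofiber of an iterate of the Adams self-map, where $4\mid j$ if $p=2$. Put $\theta_p=1-1/p$ for odd $p$, and $\theta_2=1/32$.

**Theorem B.** Let $\theta<\theta_p$. For all sufficiently large $n$, every $V_j$ with $j\le\theta p^n$ has a self-map inducing multiplication by $v_2^{p^n}$ in $BP$-homology. In particular, for these $n$ and $j$ and all $s\geq1$, the class $\beta_{sp^n/j}$ is a permanent cycle in the Adams–Novikov spectral sequence.

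The periodicity theorem [HS98] provides some $v_2$-self-map, with no such bound on its period. For $p\ge5$, Oka [Oka83] realized $\beta_{sp^n/j}$ for $j$ up to a constant multiple of $2^n$; see also the account in [Bur22]. To our knowledge, a larger range for $p\geq5$ is asserted by J. Lin [Lin90], a paper we could not consult and do not use. Corollary 1.2 needs the primes 2 and 3. Theorem B is proved in Sections 3 and 4, as a case of a result valid at all heights (Theorem 4.2).

The third step is showing that many products $\alpha_1\beta_{sp^n/j}$ and $\sigma\beta_{s2^n/j}$ in a single stem are linearly independent. This is done in Sections 5 and 6.

One would like Corollary 1.2 to hold for almost all odd $d$. We do not prove this. The products above miss the class $3\bmod 8$, and we cannot detect their analogues at greater heights. In that class we add nothing to [BQ26, BB26].

1.1. **Conventions.** Spectra are localized at $p$, and $q=2p-2$. The $p$-rank of a finite abelian group $A$ is $\dim A/pA$. For a $BP_*BP$-comodule $C$, we write $H^sC=\operatorname{Ext}^s_{BP_*BP}(BP_*,C)$. Our reference for the Adams–Novikov spectral sequence is [Rav86].

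## 2. Reductions to stable homotopy theory

In Section 2.1 we recall Brumfiel's construction of free actions. In Section 2.2 we show that, in most dimensions, a fixed homotopy class of the Moore spectrum extends over the relevant projective space.

**Notation 2.1.** Let $M=\mathbb S/p$, and let $v:\Sigma^{\rho q}M\to M$ be the Adams map, which induces $v_1^\rho$ in $BP$-homology. Thus $V_j$ is the cofiber of $v^{j/\rho}$. The remaining notation depends on the prime.

| | $p$ odd | $p=2$ |
|---|---|---|
| $\rho$ | $1$ | $4$ |
| $G$ and $P^m$ | $S^1$ and $\mathbb CP^m$ | $S^3$ and $\mathbb HP^m$ |
| *admissible* $d\geq 11$ | $d\equiv-3\bmod q$ | $d\equiv7\bmod 8$ |
| $\xi\in\pi_*^s$ | $\alpha_1\in\pi^s_{q-1}$ | $\sigma\in\pi^s_7$ |
| $\omega\in\pi_*M$ | the bottom cell | a lift of $\eta$ to $\pi_2M$ |
| the order $o$ of $\omega$ | $p$ | $4$ |

For admissible $d$, define $m$ by $S^d/G=P^{m-1}$. The quotient map $H:S^d\to P^{m-1}$ attaches the top cell of $P^m$. Put
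$$\mathcal F_d=\operatorname{im}\big(H^*:\tilde\pi_s^0(P^{m-1})\to\pi_d^s\big).$$

2.1. **From free actions to stable cohomotopy.**

**Proposition 2.2** (Brumfiel; cf. [BQ26, Sec. 2]). Every element of the image of $\mathcal F_d$ in $\operatorname{coker}J_d$ is the invariant of a homotopy sphere with a smooth free $G$-action.

*Proof.* The manifold $P^{m-1}$ is simply connected, and its dimension is at least 8 and divisible by 4. A class $f\in\tilde\pi^0_s(P^{m-1})$ gives a normal invariant $1+f:P^{m-1}\to SF\to F/O$ whose underlying vector bundle is trivial. By the signature theorem, its surgery obstruction vanishes. It is therefore realized by a homotopy equivalence $P'\to P^{m-1}$ of smooth manifolds.

Pulling back the principal bundle $H$ to $P'$ gives a homotopy sphere with a free $G$-action. Its normal invariant is the class of $f\circ H$ in $\operatorname{coker}J_d\subseteq\pi_d(F/O)$. Up to a universal sign, this is its Kervaire–Milnor invariant. □

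2.2. **From stable cohomotopy to the Moore spectrum.**

**Proposition 2.3.** For every $\epsilon>0$ there are an integer $r$ and a set $\mathcal E$ of upper density at most $\epsilon$ with the following property. For admissible $d\notin\mathcal E$, the class $v^r\omega\xi$, viewed as a stable map from $S^d$ to a suspension of $M$, factors through $H$.

*Proof.* Let $(K,\psi)$ be $(KO_2,\psi^3)$ if $p=2$. For odd $p$, let it be $(KU_p,\psi^\lambda)$, where $\lambda$ generates $(\mathbb Z/p^2)^\times$. By the theorems of Mahowald and Miller [Mah81, Mil81] (see [Bou79, Sec. 4]), there is a fiber sequence
$$v^{-1}M\to K\wedge M\xrightarrow{\psi-1}K\wedge M. \tag{1}$$
Since $\pi_{|\xi|}K=0$, the class $\omega\xi$ is the boundary of an element of $\pi_{|\omega|+|\xi|+1}(K\wedge M)$. This group is cyclic on $b\omega$, where $b$ generates $\pi_{|\xi|+1}K$.

Write $P_k^m=P^m/P^{k-1}$, and let $c:P_k^m\to S^{d+1}$ be the collapse map. Suppose that
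$$c^*b\in(\psi-1)\tilde K^{i}(P_k^m)+o\,\tilde K^{i}(P_k^m),\qquad i=d-|\xi|. \tag{2}$$
Then $c^*(b\omega)$ is in the image of $\psi-1$. By (1), $v^r\omega\xi\circ c$ is null for all large $r$. Hence $v^r\omega\xi$ factors through the attaching map $S^d\to P_k^{m-1}$, and so through $H$. As $\psi b\equiv b\bmod o$, condition (2) may be tested on the top cell in the fixed degree $i=-2$ for odd $p$, and $i=0$ for $p=2$.

Fix $n$, let $k$ be a positive multiple of $p^n$, and put
$$Y=P_k^{k+p^n-1},\qquad A=\tilde K^i(Y)/o.$$
The group $\tilde K^i(Y)$ is free with one generator for each cell, and it surjects onto $\tilde K^i$ of each skeleton. Give $A/(\psi-1)A$ the skeletal filtration. If the graded piece belonging to the top cell of $P^m_k$ vanishes, then (2) holds. So (2) fails for at most $\mu(A)$ values of $m\in[k,k+p^n)$, where $\mu(A)$ is the length of $A/(\psi-1)A$.

For a finite $\mathbb Z[\psi]$-module, $\mu$ is also the length of the kernel of $\psi-1$. It therefore does not increase on passing to subquotients, and it is subadditive in extensions. We claim that $\mu(A)=O(n)$, uniformly in $k$. Let $L$ be the tautological complex line bundle, and let $z=L-1$.

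For odd $p$, we have $A\cong z^k\mathbb F_p[z]/(z^{k+p^n})$, and $\psi$ multiplies $z^k$ by a scalar because $p^n\mid k$. Thus $A\cong\mathbb F_p[L]/(L^{p^n}-1)$, with $\psi$ acting as a scalar multiple of the permutation $L^t\mapsto L^{\lambda t}$. This permutation has $n+1$ orbits, so $\mu(A)\le n+1$.

For $p=2$, pullback to complex projective space sends the generator of $KU^0(\mathbb HP^\infty)$ to $z^2/(1+z)$. It embeds $\widetilde{KU}{}^0(Y)/2$ in $z^{2k}\mathbb F_2[z]/(z^{2k+2^{n+1}})$. The same argument gives $\mu(\widetilde{KU}{}^0(Y)/2)\le2n+3$. Conjugation acts trivially on $\widetilde{KU}{}^0(Y)$, so
$$2\widetilde{KU}{}^0(Y)\subseteq\widetilde{KO}{}^0(Y)\subseteq\widetilde{KU}{}^0(Y).$$
Hence $A$ is a subquotient of $\widetilde{KU}{}^0(Y)/8$, and $\mu(A)\le6n+9$.

Taking $k=p^n\lfloor m/p^n\rfloor$, we see that (2) fails on a set of upper density $O(n/p^n)$. Choose $n$ so that this is at most $\epsilon$. Since the positive stable stems are finite, only finitely many maps $c$ with $m-k<p^n$ occur, up to suspension and stable equivalence. A single $r$ therefore works for all of them. □

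## 3. Powers in filtered ring spectra

If an element $x$ of a commutative $\mathbb F_p$-algebra is known modulo an ideal $I$, then $x^{p^n}$ is known modulo $I^{p^n}$. In this section we prove a version of this fact for ring spectra, losing only a constant factor.

A *filtered spectrum* is a sequence $R^0\leftarrow R^1\leftarrow\cdots$. We use the Day convolution product. The functors $R\mapsto R^0$ and $R\mapsto\operatorname{gr}R$ are symmetric monoidal and preserve colimits.

**Proposition 3.1.** Let $k\ge0$ and $a\ge1$, and put $N=p^{k+a}$ and $m=(p-1)p^k+1$. There is a function
$$\Phi:\pi_0(R^0/R^1)\to\pi_0\big((R^0/R^m)\wedge\mathbb S/p^a\big),$$
natural in the filtered $\mathbb E_2$-ring $R$, such that $\Phi(x)$ lifts the reduction of $x^N$. If $x$ is the image of $\tilde x\in\pi_0R^0$, then $\Phi(x)$ is the image of $\tilde x^N$.

3.1. **The universal example.** Write $Y(i)$ for the filtered spectrum that is $Y$ in filtrations at most $i$ and zero above. An element of $\pi_0(R^0/R^1)$ is given by a map $y:S^{-1}\to R^1$ with a nullhomotopy $x$ of its image in $R^0$. Such elements are corepresented by the cofiber $X$ of $S^{-1}(0)\to S^{-1}(1)$. We add a grading, called *weight*, in which these three objects have weight 1.

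Let $A$ be the free $\mathbb E_2$-algebra on $y:S^{-1}(1)\to A$. Its weight $i$ part is $D_i(i)$, where
$$D_i=\operatorname{Conf}_i(\mathbb R^2)_+\wedge_{\Sigma_i}(S^{-1})^{\wedge i}.$$
By Cohen's calculation [CLM76, Ch. III], its mod $p$ homology is a regraded copy of $H_*\Omega^2S^3$:
$$H_*A^0=\Lambda(y_0,y_1,\dots)\otimes\mathbb F_p[b_1,b_2,\dots]\quad(p\text{ odd}),\qquad H_*A^0=\mathbb F_2[y_0,y_1,\dots]\quad(p=2).$$
Here $|y_j|=-1$ and $|b_j|=-2$, and both classes have weight and filtration $p^j$.

Since $A$ is an $\mathbb E_2$-ring, its modules form a monoidal category. Let $U$ be the $\mathbb E_1$-algebra in this category obtained from $A$ by freely adjoining a nullhomotopy $x$ of $y$ in filtration 0. The free $\mathbb E_2$-algebra on $X$ receives an $\mathbb E_2$-map from $A$ and carries such a nullhomotopy. We obtain a map of filtered $\mathbb E_1$-rings
$$U\to\operatorname{Free}_{\mathbb E_2}(X) \tag{3}$$
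sending $x$ to the tautological class.

The map $S^{-1}(0)\to S^{-1}(1)$ is null on associated gradeds. Hence $\operatorname{gr}U$ is the smash product of $\operatorname{gr}A$ with the free $\mathbb E_1$-ring $\mathbb S[x]$, where $x$ has degree 0, filtration 0 and weight 1.

**Lemma 3.2.** The augmentation $U^0\to\mathbb S$ is an equivalence.

*Proof.* Base change along $A^0\to\mathbb S$ turns the augmentation into an $\mathbb E_1$-map $\mathbb S[x]\to\mathbb S\wedge_{A^0}\mathbb S$. The bar construction of the free $\mathbb E_2$-algebra on $Y$ is the free $\mathbb E_1$-algebra on $\Sigma Y$ [GKRW18, Sec. 13]. So both sides are free on a sphere of weight 1.

The map is an equivalence in weight 1, since $U^0\to\mathbb S$ is an equivalence in weights at most 1. It is therefore an equivalence. Finally, base change detects equivalences of modules in nonnegative weights, because it does not change the lowest nonzero weight of the cofiber. □

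3.2. **The homology spectral sequence.** The filtration of $U$ gives a multiplicative spectral sequence with $E_1=H_*A^0\otimes\mathbb F_p[x]$. The differential $d_r$ preserves weight, lowers degree by 1 and raises filtration by $r$. Classes from $A$ are permanent cycles, and by Lemma 3.2 nothing survives in positive weight. The resulting pattern is the familiar one for the path fibration over $\Omega S^3$.

**Lemma 3.3.** For odd $p$,
$$E_{p^j}=\mathbb F_p[x^{p^j}]\otimes\Lambda(y_j,y_{j+1},\dots)\otimes\mathbb F_p[b_{j+1},b_{j+2},\dots].$$
Up to units, the differentials $d_r$ with $p^j\le r<p^{j+1}$ are generated by
$$d_{p^j}(x^{p^j})=y_j,\qquad d_{(p-1)p^j}(x^{(p-1)p^j}y_j)=b_{j+1}.$$
For $p=2$, we have $E_{2^j}=\mathbb F_2[x^{2^j},y_j,y_{j+1},\dots]$, and these differentials are generated by $d_{2^j}(x^{2^j})=y_j$.

*Proof.* We induct on $j$. The only classes of weight $p^j$ in $E_{p^j}$ are $x^{p^j}$ and $y_j$, which forces the first differential. For $p=2$, its homology is the next stated page.

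For odd $p$, its homology is the free graded-commutative algebra on $x^{p^{j+1}}$, $x^{(p-1)p^j}y_j$, and the $y_i,b_i$ with $i>j$. In weight $p^{j+1}$ there are four classes,
$$x^{p^{j+1}},\quad x^{(p-1)p^j}y_j,\quad y_{j+1},\quad b_{j+1},$$
of degrees $0,-1,-1,-2$ and filtrations $0,p^j,p^{j+1},p^{j+1}$. Only the second can kill $b_{j+1}$, and no other differential of length less than $p^{j+1}$ is possible on a generator. This again leaves the next stated page.

At every prime, the remaining filtrations are divisible by $p^{j+1}$, so there are no further differentials of length less than $p^{j+1}$. □

Fix $k$, and put $m=(p-1)p^k+1$. Let $C_N$ be the weight $N$ part of $U^0/U^m$. It is a finite spectrum, and it maps to the weight $N$ part $S^0\{x^N\}$ of $U^0/U^1$.

**Lemma 3.4.** If $p^{k+1}\mid N$, then $H_*(C_N;\mathbb F_p)$ has a basis of two classes, detected by $x^N$ and $x^{N-p^k}y_k$.

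*Proof.* A basis is detected by the classes of filtration at most $(p-1)p^k$ whose differentials land in filtration greater than $(p-1)p^k$.

Let $j<k$. A monomial of weight $N$ in $E_{p^j}$ has filtration congruent to $0$ or $p^j$ modulo $p^{j+1}$. In the first case it is a $d_r$-cycle for all $r<p^{j+1}$. In the second case its differential lands in the next filtration divisible by $p^{j+1}$. Since $p^{j+1}$ divides $(p-1)p^k$, these differentials do not cross the cutoff.

On $E_{p^k}$, the only classes of weight $N$ and filtration at most $(p-1)p^k$ are the two stated ones. Their differentials land in filtration at least $p^{k+1}$. □

3.3. **Proof of Proposition 3.1.** Let $p^{k+1}\mid N$. By Lemma 3.4, the fiber of $C_N\to S^0\{x^N\}$ is $S^{-1}$. So there is a cofiber sequence
$$C_N\to S^0\{x^N\}\xrightarrow{c_N}S^0$$
with $p\mid c_N$. We claim that $p^a\mid c_N$ implies $p^{a+1}\mid c_{pN}$.

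Work in the differential graded algebra of integral chains on $U^0/U^m$. Choose $z\in H_0(C_N;\mathbb Z/p^a)$ lifting $x^N$, with mod $p$ reduction $\bar z$. Let $\partial$ be the Bockstein of $\mathbb Z/p\to\mathbb Z/p^{a+1}\to\mathbb Z/p^a$. Then
$$\partial(z^p)=\sum_{i=0}^{p-1}\bar z^{\,i}\,\partial(z)\,\bar z^{\,p-1-i}.$$
The $E_1$-page is commutative, so all $p$ summands are detected by the same multiple of $x^{pN-p^k}y_k$. By Lemma 3.4 they are equal, and the sum vanishes. Hence $z^p$ lifts modulo $p^{a+1}$, which proves the claim.

For $N=p^{k+a}$ we conclude that $p^a\mid c_N$. Thus $x^N$ lifts to $\pi_0(C_N\wedge\mathbb S/p^a)$. Fix a lift. Its image under (3) defines the natural operation $\Phi$.

By naturality, it suffices to check the last assertion of the proposition in the free $\mathbb E_2$-algebra on $S^0(0)$. There $R^1=0$, so the assertion follows from the lifting property. □

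## 4. Self-maps of linear period

In Section 4.1 we recall two tools. In Section 4.2 we combine them with Proposition 3.1 to show that $x^N$ survives for a number of Adams–Novikov pages proportional to $N$, and hence forever. Section 4.3 proves Theorem B, and Section 4.4 returns to projective spaces.

4.1. **Recollections.** We use Pstrągowski's stable symmetric monoidal $\infty$-category of $BP$-synthetic spectra, with unit $\mathbf 1$ [Pst23, Sec. 4].

- It has a $t$-structure, compatible with tensor products and filtered colimits, whose heart is the category of $BP_*BP$-comodules.
- There is an additive, lax symmetric monoidal functor $\nu$ from spectra to connective objects. It preserves filtered colimits and is symmetric monoidal on finite spectra with projective $BP$-homology. In particular, tensoring with $\nu BP$ is $t$-exact.
- We have $\pi_0^\heartsuit\nu W=BP_*W$, and each $\pi_t^\heartsuit\nu W$ with $t\geq 0$ is naturally a shift of $BP_*W$.
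- For finite $W$, if a primitive in $BP_eW$ lifts to a map $\nu S^e\to\tau_{<r}\nu W$, then the Adams–Novikov differentials $d_2,\dots,d_r$ vanish on it [BHS23, Thm. 9.19]. (This truncation is written $C\tau^r\otimes\nu W$ there.)

We also need the following form of the nilpotence theorem of [DHS88].

**Theorem 4.1** (Hopkins–Smith; see [Mat18, Sec. 3]). There is a function $f(n)=o(n)$ such that, for every connective spectrum $Z$ and every $i<n$, each element of $\pi_iZ$ of Adams–Novikov filtration at least $f(n)$ is zero.

4.2. **A quantitative periodicity theorem.** Let $J\subset BP_*$ be an invariant ideal. Say that $W$ has *$J$-length at most $\ell$* if there are maps $0=W^\ell\to\cdots\to W^0=W$ which are injective in $BP$-homology, with cokernels annihilated by $J$.

**Theorem 4.2.** Fix $J$, a class $x\in BP_e$ which is primitive modulo $J$, an integer $a\ge1$, and constants $C,\epsilon>0$. The following holds for all sufficiently large $k$.

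Let $W$ be a finite $(-Cp^k)$-connective spectrum of $J$-length at most $(1-\epsilon)(p-1)p^k$. Let $w\in\pi_0W$ satisfy $p^aw=0$, and let $\bar w\in BP_0W$ be its Hurewicz image. Then $x^{p^{k+a}}\bar w$ is in the Hurewicz image.

*Proof.* Let $N$ and $m$ be as in Proposition 3.1, and let $\ell$ be the $J$-length of $W$. Put
$$r=\lfloor\epsilon(p-1)p^k/2\rfloor,\qquad n=\ell+r,\qquad T=\tau_{<r}\nu W.$$
Then $m-n\ge r$. Regard $Q=BP_*/J$ as a commutative algebra in the heart, and let $I$ be the fiber of $\mathbf 1\to Q$.

*Step 1: a filtration of $T$.* Consider the double filtration $T^{i,t}=\tau_{\ge t}\tau_{<r}\nu W^i$. Its $(i,t)$-th graded piece is a shift of the comodule $BP_*W^i/BP_*W^{i+1}$, and so is a $Q$-module. This piece vanishes unless $0\le i<\ell$ and $0\le t<r$.

The $s$-th graded piece of the total filtration $\operatorname{colim}_{i+t\ge s}T^{i,t}$ is the direct sum of the pieces with $i+t=s$. Thus $T$ is an iterated extension of fewer than $n$ $Q$-modules. It follows that $I^{\otimes(n+1)}\otimes T\to T$ is null [Mat18, Sec. 2.4].

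*Step 2: a filtered ring.* Define
$$F^s=\operatorname{Tot}_n\big(\tau_{\ge s}Q^{\otimes(\bullet+1)}\big).$$
This is a truncated form of the décalage construction used in [GIKR22]. The Whitehead tower is lax symmetric monoidal, so $F$ is a filtered commutative algebra. It has three properties.

- The unit $\mathbf 1\to F^0$ has fiber $I^{\otimes(n+1)}$ [Mat18, Sec. 2.3].
- $F^0/F^1=Q$, because $\pi_0^\heartsuit Q^{\otimes(\bullet+1)}$ is constant.
- $F^m$ is $(m-n)$-connective, and hence $r$-connective.

The map $\nu w:\mathbf 1\to T$ extends over $\mathbf 1/p^a$. By Step 1, it extends further over $F^0\otimes\mathbf 1/p^a$. Every map from an $r$-connective object to $T$ is null, so we obtain an extension
$$g:(F^0/F^m)\otimes\mathbf 1/p^a\to T.$$

*Step 3: the power operation.* Since $e$ is even, $i\mapsto S^{ie}$ is an $\mathbb E_2$-monoidal functor [Lur15]. Therefore
$$R^s=\bigoplus_{i\ge0}\operatorname{map}(\nu S^{ie},F^s)$$
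is a filtered $\mathbb E_2$-ring spectrum. The primitive $x:\nu S^e\to Q$ is an element of $\pi_0(R^0/R^1)$. Compose the component $i=N$ of $\Phi(x)$ with $g$. This gives a map $\nu S^{Ne}\to T$, which lifts some primitive $z\in BP_{Ne}W$.

To identify $z$, tensor $F$ and $g$ with $\nu BP$, which is an $\mathbb E_2$-algebra [BM13]. The object $Q\otimes\nu BP$ is the comodule $BP_*BP/J$, in which $x=\eta_R(x)$. So $x$ now comes from the map $\nu S^e\to\nu BP\to F^0\otimes\nu BP$ defined by $x\in\pi_eBP$. Naturality and the last assertion of Proposition 3.1 give
$$z\otimes1=\bar w\otimes\eta_R(x^N)\quad\text{in }BP_*W\otimes_{BP_*}BP_*BP.$$
Applying the counit gives $z=x^N\bar w$.

*Step 4: survival.* By Step 3, the differentials $d_2,\dots,d_r$ vanish on $z$. Let $\bar I$ be the fiber of $\mathbb S\to BP$. The obstruction to lifting $z$ to $\pi_{Ne}W$ lies in $\pi_{Ne-1}(\bar I\wedge W)$ and has Adams–Novikov filtration at least $r$.

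The spectrum $\bar I\wedge W$ is $(-Cp^k)$-connective. Both $r$ and $Ne+Cp^k$ are asymptotically proportional to $p^k$. By Theorem 4.1, the obstruction vanishes once $k$ is large, independently of $W$. □

4.3. **Proof of Theorem B.** We apply Theorem 4.2 to $W=V_j\wedge DV_j$, with $w$ the identity of $V_j$. This spectrum is $(-jq-2)$-connective.

We first bound the order of $w$. At $p=2$, the identity of $M$ has order 4, so $16w=0$. At odd $p$, fix a nullhomotopy of $p$ on $M$. The obstruction to making $v$ compatible with it lies in $[\Sigma^{q+1}M,M]$, which vanishes because the $p$-local stems $q$, $q+1$ and $q+2$ do. The cofiber of each power of $v$ inherits a nullhomotopy of $p$, so $pw=0$.

Next we bound the length. The cofiber sequences $\Sigma^{\rho q}V_{i-\rho}\to V_i\to V_\rho$ filter $W$ with $j/\rho$ layers, each a suspension of $V_\rho\wedge DV_j$. For $i\le j$, consider the universal coefficient spectral sequence
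$$\operatorname{Ext}^*_{BP_*}(BP_*V_j,BP_*V_i)\Longrightarrow BP_*(V_i\wedge DV_j).$$
By the Koszul resolution, its $E_2$-term is naturally $BP_*V_i\otimes\Lambda(e_0,e_1)$, where $e_0$ and $e_1$ have total degrees $-1$ and $-1-jq$. It collapses by parity. Hence the maps in our filtration are injective in $BP$-homology.

For odd $p$, the three columns lie in different degrees modulo 4. So $BP_*(V_1\wedge DV_j)$ is their direct sum and is annihilated by $(p,v_1)$. For $p=2$, the middle column splits off by parity, so $BP_*(V_4\wedge DV_j)$ is annihilated by $(2,v_1^4)^2$. We may therefore take
$$(J,x,a,k)=\begin{cases}\big((p,v_1),\ v_2,\ 1,\ n-1\big)&p\text{ odd},\\ \big((2,v_1^4)^2,\ v_2^8,\ 4,\ n-7\big)&p=2.\end{cases}$$
In both cases $x^{p^{k+a}}=v_2^{p^n}$, and the length condition reads $j\le(1-\epsilon)\theta_pp^n$. This gives the self-map. The statement about $\beta_{sp^n/j}$ follows by iterating it and applying the geometric boundary theorem [Rav86, Thm. 2.3.4]. □

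4.4. **Families in the stable cohomotopy of projective spaces.** Let $\mathcal N=BP_*/(p^\infty,v_1^\infty)$, and let $\delta:H^s\mathcal N\to H^{s+2}BP_*$ be the composite of the two chromatic connecting maps. We also write $\xi$ for the class in $H^1BP_*$ which detects $\xi$.

For admissible $d$, put $u=(d+2-|\xi|)/q$. A *presentation* of $d$ is a triple $(n,s,j)$ of positive integers such that
$$u=(p+1)sp^n-j,\qquad p\nmid s,\qquad j\le p^n.$$
It determines a primitive $e=v_2^{sp^n}/(pv_1^j)\in\mathcal N$ of degree $qu$, with $\delta e=\beta_{sp^n/j}$.

**Proposition 4.3.** Let $\theta<\theta_p$ and $\epsilon>0$. There are $n_0$ and a set $\mathcal E$ of upper density at most $\epsilon$ with the following property.

Suppose that an admissible $d\notin\mathcal E$ has presentations $(n_i,s_i,j_i)$ for $1\le i\le R$, with $n_i\ge n_0$ and $j_i\le\theta p^{n_i}$. If the classes $\xi e_i\in H^1\mathcal N$ are linearly independent, then the image of $\mathcal F_d$ in $\operatorname{coker}J_d$ has $p$-rank at least $R-3$.

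*Proof.* Take $r$ and $\mathcal E$ from Proposition 2.3. The Hurewicz image of $v^r\omega$ is $v_1^{r'}$, where $r'=r$ for odd $p$ and $r'=4r+1$ for $p=2$.

Let $(n,s,j)$ be one of the presentations. If $p=2$ and $n\geq2$, admissibility forces $j\equiv3\bmod4$. So $\rho\mid j+r'$ in all cases. For $n_0$ large, Theorem B gives a self-map of $V_{j+r'}$ inducing $v_2^{sp^n}$. Suppressing suspensions, form the composite
$$S^d\xrightarrow{v^r\omega\xi}M\to V_{j+r'}\xrightarrow{v_2^{sp^n}}V_{j+r'}\to\mathbb S,$$
where the last map is the projection to the top cell. It lies in $\mathcal F_d$ by Proposition 2.3. By the geometric boundary theorem, it has filtration at least 3 and is represented by $\pm\xi\beta_{sp^n/j}=\pm\delta(\xi e)$.

The kernel of $\delta$ on $H^1\mathcal N$ is a quotient of $H^1(v_1^{-1}BP_*/p^\infty)$. In each degree, the subgroup of the latter annihilated by $p$ is a quotient of $H^1(v_1^{-1}BP_*/p)$, which has dimension at most 2 [Rav86, Sec. 5.2]. So, in each degree, the kernel is a subquotient of $(\mathbb Z/p^\infty)^2$. The classes $\delta(\xi e_i)$ therefore span a space of dimension at least $R-2$.

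No differential hits $H^3BP_*$ in a positive stem, since $d_2=0$ and $H^0BP_*$ is concentrated in degree 0. Thus $\mathcal F_d$ has $p$-rank at least $R-2$. The image of $J$ is cyclic, so passing to its cokernel lowers the rank by at most 1. □

**Lemma 4.4.** Let $0<\theta'<\theta<1$. There is $c>0$ such that, for each $n_0$, almost every admissible $d$ has at least $c\log d$ presentations with distinct $n\geq n_0$ and $\theta'p^n<j<\theta p^n$.

*Proof.* Such a presentation exists for a given $n$, with $s\equiv1\bmod p$, whenever the fractional part of $u/((p+1)p^{n+1})$ lies in
$$\Big(\frac1p-\frac{\theta}{p(p+1)},\ \frac1p-\frac{\theta'}{p(p+1)}\Big).$$
Choose a finite block of base $p$ digits such that every number in $[0,1)$ beginning with that block lies in this interval. Each occurrence of the block in the expansion of $\lfloor u/(p+1)\rfloor$ then supplies a different $n$.

Apply the weak law of large numbers to disjoint groups of digits. It shows that the number of occurrences is at least a fixed positive multiple of $\log u$ for almost all $u$. Requiring $n\ge n_0$ discards at most $n_0$ of them. □

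It remains to prove the linear independence in Proposition 4.3. We do so by evaluating cocycles on Adams operations, in the spirit of the detection results of [CD24].

For $\lambda\in\mathbb Z_{(p)}^\times$, the strict isomorphism $\lambda^{-1}[\lambda](X)$ is classified by a map of left $BP_*$-algebras $\Psi_\lambda:BP_*BP\to BP_*$. It satisfies $\Psi_\lambda\eta_R(b)=\lambda^tb$ for $b\in BP_{2t}$. It induces a map from cobar 1-cochains of $\mathcal N$ to $\mathcal N$, and the cobar differential $\mathrm d w=\eta_R(w)-w$ satisfies
$$\Psi_\lambda(\mathrm dw)=(\lambda^t-1)w\qquad\text{for }w\in\mathcal N_{2t}. \tag{4}$$

## 5. Analysis at odd primes

In this section we prove part (1) of Theorem A.

5.1. **Products with $\alpha_1$.** Put $a_n=p^n+p^{n-1}-1$. Miller, Ravenel and Wilson decompose $H^2BP_*$ into cyclic groups [MRW77, Thm. 2.6]. We use the following consequence.

**Theorem 5.1** ([MRW77]). The classes $\beta_{sp^n/j}$ with $n\ge2$, $s\ge 1$, $p\nmid s$ and $a_{n-1}<j\le p^n-p^{n-2}$ generate distinct summands of order $p$ in this decomposition. In particular, they are linearly independent in $H^2BP_*/pH^2BP_*$.

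The upper bound on $j$ ensures that the element $x_n$ used to define these classes in [MRW77] equals $v_2^{p^n}$ modulo $(p,v_1^j)$. Products with $\alpha_1$ are also studied in that paper. We deduce the statement we need directly.

**Lemma 5.2.** Let $p^h$ be the largest power of $p$ dividing $t=u+1$. Let $(n_i,s_i,j_i)$ be presentations of $d$ with distinct $n_i\geq2$ and
$$a_{n_i-1}+p^{h+1}<j_i\le p^{n_i}-p^{n_i-2}.$$
Then the classes $\alpha_1e_i\in H^1\mathcal N$ are linearly independent.

*Proof.* The class $\alpha_1$ is represented by $t_1$, where $\eta_R(v_1)=v_1+pt_1$. Let $e=\sum c_ie_i$ with $c_i\in\mathbb F_p$, and suppose that $et_1=\mathrm dw$ with $w\in\mathcal N_{qt}$.

Take $\lambda=1+p$. Then $\Psi_\lambda(t_1)\equiv-v_1\bmod p$, and $\lambda^{(p-1)t}-1$ is $-pt$ times a unit congruent to 1 modulo $p$. So (4) gives
$$pt\,w=v_1e.$$
In particular, $p^{h+2}w=0$.

Choose $k$ with $0<k<p^{h+1}$ and $k\equiv-t\bmod p^{h+1}$. Then $kp\,w=-v_1e$. Since $p^h\mid k$ and $p$ is odd,
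$$\eta_R(v_1^k)\equiv v_1^k+kp\,v_1^{k-1}t_1\mod p^{h+2}.$$
It follows that
$$\mathrm d(v_1^kw)=v_1^ket_1+kp\,v_1^{k-1}w\,t_1=0.$$
Thus $v_1^{k+1}e=pt\cdot v_1^kw$ is $p$ times a primitive. Applying $\delta$, we find that $\sum c_i\beta_{s_ip^{n_i}/j_i-k-1}$ is divisible by $p$ in $H^2BP_*$. As $j_i-k-1>a_{n_i-1}$, Theorem 5.1 shows that every $c_i$ is zero. □

5.2. **Geometric consequences.**

*Proof of Theorem A(1).* Take $\theta'=1/2$ and $\theta=3/5$. For every odd prime,
$$\frac{p+1}{p^2}<\theta'<\theta<1-\frac1p.$$
Let $c$ be given by Lemma 4.4, and fix $\epsilon>0$.

Choose $h_0$ so that the admissible $d$ with $p^{h_0}\mid u+1$ have density at most $\epsilon$. Discard these, together with the set $\mathcal E$ of Proposition 4.3. Enlarge $n_0$ so that $p^n/2>a_{n-1}+p^{h_0}$ for all $n\ge n_0$.

By Lemma 4.4, almost every remaining $d$ has at least $c\log d$ presentations to which Lemma 5.2 and Proposition 4.3 apply. So the image of $\mathcal F_d$ in $\operatorname{coker}J_d$ has $p$-rank at least $(c/2)\log d$ outside a set of upper density at most $2\epsilon$. Since $c$ does not depend on $\epsilon$, the set where this bound fails has density zero. Proposition 2.2 completes the proof. □

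## 6. Analysis at $p=2$

In this section we prove part (2) of Theorem A. Here $u=(d-5)/2$ is odd.

6.1. **Products with $\sigma$.** Up to an odd multiple, $\sigma$ is represented by the cocycle $\mathrm d(b)/16$, where $b=v_1^4+8v_1v_2$ [Rav86, Sec. 5.2].

**Lemma 6.1.** For presentations of $d$ with distinct $n_i$ and with $j_i>4$, the classes $\sigma e_i\in H^1\mathcal N$ are linearly independent.

*Proof.* Let $e=\sum c_ie_i$ with $c_i\in\mathbb F_2$, and suppose that $e\cdot\mathrm d(b)/16=\mathrm dw$. Then $w$ has degree $2t$, where $t=u+4$ is odd. By (4),
$$\frac{\lambda^4-1}{16}\,v_1^4e=(\lambda^t-1)w$$
for every odd $\lambda$. Taking $\lambda=-1$ gives $2w=0$. Taking $\lambda=3$ then gives $v_1^4e=0$. The elements $v_1^4e_i$ are nonzero monomials with distinct exponents of $v_2$, so every $c_i$ is zero. □

6.2. **Geometric consequences.**

*Proof of Theorem A(2).* Apply Lemma 4.4 with $\theta'=1/128$, $\theta=1/64$ and $n_0\ge9$. The resulting presentations have $j>4$, so Lemma 6.1 applies.

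By Proposition 4.3, for each $\epsilon>0$ the image of $\mathcal F_d$ in $\operatorname{coker}J_d$ has 2-rank at least $(c/2)\log d$ outside a set of upper density at most $\epsilon$. Again $c$ is independent of $\epsilon$, so this holds for almost all $d\equiv7\bmod8$. Proposition 2.2 provides the free $S^3$-actions. □

## References

[BB26] S. Basu and A. Biswas, *Exotic structures on hyperbolic manifolds via the EO-theory of projective spaces*, arXiv:2610.10070.

[BHS23] R. Burklund, J. Hahn and A. Senger, *On the boundaries of highly connected, almost closed manifolds*, Acta Math. 231 (2023).

[BK22] S. Basu and R. Kasilingam, *Inertia groups and smooth structures on quaternionic projective spaces*, Forum Math. 34 (2022).

[BM13] M. Basterra and M. Mandell, *The multiplication on BP*, J. Topol. 6 (2013).

[Bou79] A. K. Bousfield, *The localization of spectra with respect to homology*, Topology 18 (1979).

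[BQ26] T. Bauer and J. D. Quigley, *Infinite families of very exotic spheres with free $S^1$- and $S^3$-actions*, arXiv:2603.23241.

[Bre67] G. Bredon, *A $\pi_*$-module structure for $\Theta_*$ and applications to transformation groups*, Ann. of Math. 86 (1967).

[Bru69] G. Brumfiel, *Differentiable $S^1$ actions on homotopy spheres*, unpublished.

[Bru71] G. Brumfiel, *Homotopy equivalences of almost smooth manifolds*, Comment. Math. Helv. 46 (1971).

[Bur22] R. Burklund, *How big are the stable homotopy groups of spheres?*, arXiv:2203.00670.

[CD24] C. Carrick and J. M. Davies, *Nonvanishing of products in $v_2$-periodic families at the prime 3*, preprint, 2024.

[CLM76] F. Cohen, T. Lada and J. P. May, *The homology of iterated loop spaces*, Lecture Notes in Math. 533, 1976.

[DHS88] E. Devinatz, M. Hopkins and J. Smith, *Nilpotence and stable homotopy theory I*, Ann. of Math. 128 (1988).

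[GIKR22] B. Gheorghe, D. Isaksen, A. Krause and N. Ricka, *$\mathbb C$-motivic modular forms*, J. Eur. Math. Soc. 24 (2022).

[GKRW18] S. Galatius, A. Kupers and O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.

[HS98] M. Hopkins and J. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).

[KM63] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963).

[Lee68] R. Lee, *Non-existence of free differentiable actions of $S^1$ and $\mathbb Z_2$ on homotopy spheres*, Proc. Conf. on Transformation Groups, Springer, 1968.

[Lin90] J. Lin, *Split ring spectra and second periodicity families in stable homotopy of spheres*, Topology 29 (1990).

[Lur15] J. Lurie, *Rotation invariance in algebraic K-theory*, preprint, 2015.

[Mah81] M. Mahowald, *bo-resolutions*, Pacific J. Math. 92 (1981).

[Mat18] A. Mathew, *Examples of descent up to nilpotence*, arXiv:1701.01528.

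[Mil81] H. Miller, *On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space*, J. Pure Appl. Algebra 20 (1981).

[MRW77] H. Miller, D. Ravenel and W. S. Wilson, *Periodic phenomena in the Adams–Novikov spectral sequence*, Ann. of Math. 106 (1977).

[Oka83] S. Oka, *Small ring spectra and $p$-rank of the stable homotopy of spheres*, Contemp. Math. 19 (1983).

[Pst23] P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023).

[Rav86] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press, 1986.
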